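\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bL}{{\mathbf L}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Packing Lagrangian tori without holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Lagrangian torus in a symplectic manifold is \emph{integral} if every disk with boundary on it has integer symplectic area. Hind and Kerman \cite{hk} call a family of disjoint integral Lagrangian tori a \emph{maximal integral packing} if its complement contains no further such torus. Their main theorem gives a negative answer to the following question.

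\bigskip

\noindent\textit{Is there room for a second integral Lagrangian torus beside the Clifford torus in a product of two spheres of area two?}

\bigskip

The known proofs rest on substantial parts of the theory of pseudoholomorphic curves. Here we give a self-contained proof whose tools are Fourier series, gradient flows on finite dimensional vector spaces, and the Borsuk--Ulam theorem for circle actions.

\subsection{Results}

Let $\omega$ be the round area form on $S^2$ of total area $2$, and let $L_{1,1}\subset (S^2\times S^2,\omega\oplus\omega)$ be the product of the equators.

\begin{theorem}[Hind--Kerman]\label{one}
Every integral Lagrangian torus in $(S^2\times S^2,\omega\oplus\omega)$ meets $L_{1,1}$. In other words, $\{L_{1,1}\}$ is a maximal integral packing.
\end{theorem}

We deduce this from a statement about $\CC^n$, whose proof takes up most of the paper. Write $\mu_j(z)=\pi|z_j|^2$.

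\begin{theorem}\label{two}
Every integral Lagrangian torus in $\CC^n$ contains a point at which $\mu_j\geq 1$ for all $j=1,\dots,n$.
\end{theorem}

\subsection{Overview}

An integral torus in the complement of $L_{1,1}$ lifts, under the product of two Hopf maps, to an integral torus $\bL\subset\CC^4$ on which $\min_j\mu_j<\delta$ for some $\delta<1$. This reduces Theorem \ref{one} to Theorem \ref{two}.

To rule out such a torus $\bL$, we take a Hamiltonian which vanishes on $\bL$ and rises steeply away from it, and restrict its action functional to trigonometric polynomials. The symmetry given by rotating loops yields minimax values $0\le c_1\le c_2\le\cdots\le c_k$, which we estimate in two ways.

A count of Fourier coefficients, using $\min_j\mu_j<\delta$, shows that $c_k\le\delta k+\mathrm{const}$. On the other hand, the periodic orbits of positive action are noncontractible in a neighborhood of $\bL$. A compact family of such loops maps equivariantly to a circle, so the argument of Lusternik and Schnirelmann shows that the minimax values are distinct. For a suitable slope of the Hamiltonian they are also integers. Hence $c_k\geq k-1$, and the two estimates conflict when $k$ is large.

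\subsection{Commentary and further questions}

The original proof of Theorem \ref{one} first shows, using \cite{ho}, that integral tori are monotone. It goes on to use the finite energy foliations of \cite{rgi}, an analysis of holomorphic buildings of high degree, a sequence of blow-ups, inflations and blow-downs, the unknottedness theorem of \cite{cisc}, and Lagrangian Floer homology. Boustany \cite{bo} extended the result to several other del Pezzo surfaces.

The closest earlier work is that of Faisal \cite{fa}, who proves the analogous theorem for all closed monotone toric manifolds, and for aspherical spin Lagrangians. He lifts the Lagrangian to $\CC^d$, and Section \ref{lift} below is his reduction in the case of $S^2\times S^2$. (See \cite{am} for earlier uses of symplectic reduction in intersection problems.) He then quotes a capacity computation and an intersection theorem from Faisal and Li \cite{fl}. The difficulty lies in that paper, which uses chain level string topology to compare the Lagrangian capacity of Cieliebak and Mohnke \cite{cm} with the capacities that Gutt and Hutchings \cite{gh} obtain from equivariant symplectic homology. For tori, Section \ref{main} replaces all of this. Its only input from symplectic topology is Weinstein's neighborhood theorem.

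Theorem \ref{two} is not new as a statement. It says that the union of cylinders $\{\min_j\mu_j\le\delta\}$ has Lagrangian capacity at most $\delta$. The plan of proving this by dividing a $k$-th capacity by $k$ appears in the work of Pereira \cite{pe}, who carries it out under an assumption on virtual perturbations. Our Proposition \ref{lower} plays the role of the comparison theorems in \cite{pe,fl}. Our Proposition \ref{upper} plays the role of the formula $\delta(k+n-1)$ for the $k$-th capacity of this union, from \cite[Lemma 1.19]{gh}.

The variational setting is classical. The minimax values are modeled on the capacities of Ekeland and Hofer \cite{eh}, with the index of Benci \cite{be}, finite dimensional truncations as in Rabinowitz \cite{ra}, and a nonresonant quadratic term at infinity as in Hofer and Zehnder \cite{hz}. The idea of following equivariant critical values of Hamiltonians concentrated near a Lagrangian torus, and identifying them with areas of loops on the torus, is due to Viterbo \cite{vi}. Strict inequalities between such values also have Floer theoretic versions, see \cite{gg}. What appears to be new is the proof of the two propositions, and in particular the use of strictness together with integrality to force linear growth.

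Hind and Kerman ask whether any two monotone Lagrangian tori in $S^2\times S^2$ intersect. Our upper bound needs one of the two tori to be a toric fiber, which leaves the following.

\begin{question}
Can a variational argument show that any two integral Lagrangian tori in $(S^2\times S^2,\omega\oplus\omega)$ intersect?
\end{question}

\section{Conventions, labels and notation}

The symplectic form on $\CC^n$ is $\omega_0=d\alpha_0$, where $\alpha_0=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$. Loops are parameterized by $S^1=\RR/\ZZ$ and expanded as $u(t)=\sum_m\hat u(m)e^{2\pi imt}$. The \emph{frequencies} of $u$ are the integers $m$ with $\hat u(m)\neq0$. We write $\langle\cdot,\cdot\rangle$ for the real inner product on $L^2=L^2(S^1,\CC^n)$ and $\|\cdot\|$ for its norm. The operator $D=\frac1{2\pi i}\frac{d}{dt}$ multiplies $\hat u(m)$ by $m$. The circle acts on loops by $(\theta\cdot u)(t)=u(t+\theta)$, and the words \emph{invariant} and \emph{equivariant} refer to this action.

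Let $E_N$ be the space of loops with frequencies in $[-N,N]$, and let $P_N$ be the orthogonal projection onto it. The subspace $E_N^+$ of loops with frequencies in $[1,N]$ has complex dimension $nN$.

For a continuous function $H\colon\CC^n\to\RR$ and a loop $u\in W^{1,2}$, set
\[
\cA(u)=\int_{S^1}u^*\alpha_0=\pi\langle Du,u\rangle,\qquad F_H(u)=\cA(u)-\int_0^1H(u(t))\,dt.
\]
We call $F_H(u)$ the \emph{action} of $u$. When $H$ is smooth, an \emph{orbit} of $H$ is a loop with $2\pi Du=\nabla H(u)$, that is, $\dot u=i\nabla H(u)$. The gradient of the restriction of $F_H$ to $E_N$ is
\[
\nabla_NF_H(u)=2\pi Du-P_N\nabla H(u).
\]

\section{Proof of Theorem \ref{one}}\label{lift}

Here we derive Theorem \ref{one} from Theorem \ref{two}, following \cite{fa}. Let
\[
Z=\{\mu_1+\mu_2=2,\ \mu_3+\mu_4=2\}=S^3\times S^3\subset\CC^4,
\]
and let $\Pi\colon Z\to S^2\times S^2$ be the product of the Hopf maps. Then $\Pi^*(\omega\oplus\omega)=\omega_0|_Z$ and $\Pi^{-1}(L_{1,1})=\{\mu_1=\dots=\mu_4=1\}$.

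Let $L\subset S^2\times S^2$ be an integral Lagrangian torus. Its preimage $\bL=\Pi^{-1}(L)$ is a Lagrangian submanifold of $\CC^4$. If $[L]=(d_1,d_2)\in H_2(S^2\times S^2;\ZZ)$, then $d_1+d_2=0$ because $L$ has zero area, and $d_1d_2=0$ because its normal bundle $T^*L$ is trivial. So $[L]=0$, and the Euler classes of both Hopf bundles vanish on $L$. Therefore $\bL\cong L\times S^1\times S^1$ is a torus.

Since $Z$ is simply connected, each loop in $\bL$ bounds a disk in $Z$. This disk projects to a disk of the same area with boundary on $L$, so $\bL$ is integral. By Theorem \ref{two}, there is a point of $\bL$ at which all four $\mu_j$ are at least $1$. The equations of $Z$ force them all to equal $1$, and so $\Pi$ maps this point into $L\cap L_{1,1}$. \qed

\section{Proof of Theorem \ref{two}}\label{main}

If the theorem fails then, by compactness, the following holds.

\medskip

\noindent{\bf Assumption.} For some $\delta\in(0,1)$, there is an integral Lagrangian torus $\bL\subset\CC^n$ on which $\min_j\mu_j<\delta$.

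\medskip

Choose a Weinstein neighborhood $\cU=\{|p|<2r\}$ of $\bL$, with coordinates $(p,q)\in\RR^n\times\RR^n/\ZZ^n$ in which $\omega_0=\sum_j dp_j\wedge dq_j$. We may suppose that $\min_j\mu_j<\delta$ and $\pi|z|^2<M$ on $\cU$, for some constant $M$. Let $\cV=\{|p|\le r\}$. Since $\delta<1$, we can fix a positive integer $k$ such that
\begin{equation}\label{k}
a_0:=M+\delta(k+n)<k-1.
\end{equation}

\subsection{An index and its minimax values}

Let $X\subset L^2$ be invariant. A continuous map $f\colon X\to\CC^s$ has \emph{weight} $w\in\ZZ$ if $f(\theta\cdot u)=e^{2\pi iw\theta}f(u)$.

\begin{definition}
The \emph{index} $\ind X\in\{0,1,\dots,\infty\}$ is the least $s$ for which there is a nowhere vanishing map $X\to\CC^s$ of some positive weight.
\end{definition}

We need three standard properties.

\begin{lemma}\label{index}
\leavevmode
\begin{enumerate}
\item If there is a continuous equivariant map $X\to Y$, then $\ind X\le\ind Y$.
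\item If $X,Y\subset E_N$ are open and invariant, then $\ind(X\cup Y)\le\ind X+\ind Y$.
\item For $\tau>0$, the ellipsoid $\{v\in E_N^+\mid\cA(v)=\tau\}$ has index at least $nN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compose the maps. For (2), take nowhere vanishing maps on $X$ and $Y$, and raise their components to powers so that the weights agree. Then multiply them by an invariant partition of unity on $X\cup Y$ and place them side by side.

For (3), send a unit vector $(\zeta_{j,m})\in\CC^{nN}$ to the loop $v\in E_N^+$ with $\hat v_j(m)=(\zeta_{j,m})^m$, rescaled to lie on the ellipsoid. This map is equivariant for the Hopf action on the sphere. So a nowhere vanishing map of weight $w>0$ from the ellipsoid to $\CC^s$ gives a nowhere vanishing section of $\mathcal O(w)^{\oplus s}$ over $\CC P^{nN-1}$. The Euler class of this bundle is nonzero unless $s\geq nN$.
\end{proof}

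For a continuous Hamiltonian $H$ and an integer $l\geq1$, define
\begin{align*}
X_N(H,a)&=\{u\in E_N\mid F_H(u)>a\},\\
c_l(H)&=\sup\{a\in\RR\mid \ind X_N(H,a)>nN-l\ \text{ for infinitely many }N\}.
\end{align*}
The index of $X_N(H,a)$ is nonincreasing in $a$, so the condition in the second line holds for every $a<c_l(H)$. It is immediate that $c_l(H)\le c_{l+1}(H)$ and that, for any constant $e$,
\begin{equation}\label{mono}
H\le H'+e\quad\Longrightarrow\quad c_l(H')\le c_l(H)+e.
\end{equation}

\subsection{A family of Hamiltonians}

Set $\kappa=k+n+\frac32$, and note that $\kappa\notin\ZZ$. Choose a smooth function $g\colon[0,\infty)\to[0,\infty)$ with $g=0$ on $[0,M]$ and $g'=\kappa$ near infinity. Then $G(z)=g(\pi|z|^2)$ vanishes on $\cU$, and there is a $b>0$ such that
\begin{equation}\label{b}
\kappa s-g(s)\le b\quad\text{and}\quad sg'(s)-g(s)\le b\qquad\text{for all }s\geq0.
\end{equation}

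Let $h_0(s)=\min(s,r)$ for $s\geq0$. For each $\rho\in(0,r/4)$, choose a smooth function $h_\rho$ with $h_\rho(0)=0$ whose derivative takes values in $[0,1]$, has compact support in $(0,r)$, and equals $1$ on $[\rho,r-\rho]$. Thus $0\le h_0-h_\rho\le2\rho$. For $R>2b/r$ and $\rho\in[0,r/4)$, define
\[
H_{R,\rho}=\begin{cases}Rh_\rho(|p|)&\text{on }\cV,\\ Rh_\rho(r)+G&\text{on }\CC^n\smallsetminus\cV.\end{cases}
\]
The parameters $R$ and $\rho$ will always lie in these ranges. Each $H_{R,\rho}$ is continuous and nonnegative, and it is smooth when $\rho>0$. Moreover,
\begin{equation}\label{height}
Rh_\rho(r)\geq Rr/2>b.
\end{equation}

\subsection{A path to a contradiction}

The next two statements together contradict \eqref{k}, so they prove Theorem \ref{two}.

\begin{proposition}\label{upper}
For all $R$ and $\rho$ we have $c_k(H_{R,\rho})\le a_0$.
\end{proposition}

\begin{proposition}\label{lower}
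For some $R$ we have $c_k(H_{R,0})\geq k-1$.
\end{proposition}

\subsection{Proof of Proposition \ref{upper}}

If $\lambda$ is a constant and $\langle(D-\lambda)v,v\rangle>0$, then $v$ has a frequency greater than $\lambda$. We need a version of this for variable $\lambda$, which we obtain from a Wiener--Hopf factorization. For a continuous function $\lambda\colon S^1\to\RR$, let
\[
\psi_\lambda(t)=\sum_{m\geq1}\frac{\hat\lambda(m)}{m}e^{2\pi imt}.
\]
The map $\lambda\mapsto\psi_\lambda$ is equivariant, and it is continuous from $L^2$ to $W^{1,2}\subset C^0$.

\begin{lemma}\label{fourier}
Let $\lambda\colon S^1\to[0,\kappa]$ be continuous with mean $\sigma$, and let $N\geq\kappa+\kappa^2$. Let $v\colon S^1\to\CC$ have frequencies in $[-N,N]$. If $\langle(D-\lambda)v,v\rangle>0$, then $e^{-\psi_\lambda}v$ has a frequency in $(\sigma-1,N]$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_\lambda$ and $Q(x)=\langle(D-\lambda)x,x\rangle$. All functions below, other than $\lambda$, lie in the Banach algebra $W^{1,2}(S^1,\CC)$. The frequencies of $e^{\psi}$ are nonnegative, and those of its conjugate $e^{\bar\psi}$ are nonpositive.

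Suppose that the conclusion fails. Then $e^{-\psi}v=y-y_+$, where $y$ has frequencies at most $\sigma-1$ and $y_+$ has frequencies greater than $N$. Put $x=e^{\bar\psi}y$ and $v_+=e^{\psi}y_+$. The frequencies of $x$ are at most $\sigma-1$, those of $v_+$ are greater than $N$, and
\[
v+v_+=e^{\psi-\bar\psi}x.
\]
Since $|e^{\psi-\bar\psi}|=1$ and $D(\psi-\bar\psi)=\lambda-\sigma$, we get
\[
Q(v+v_+)=\langle(D-\sigma)x,x\rangle\le-\|x\|^2=-\|v+v_+\|^2\le-\|v\|^2.
\]
On the other hand, $\langle Dv,v_+\rangle=0$ and $Q(v_+)\geq(N-\kappa)\|v_+\|^2\geq\kappa^2\|v_+\|^2$, so
\[
Q(v+v_+)\geq Q(v)-2\kappa\|v\|\|v_+\|+\kappa^2\|v_+\|^2\geq Q(v)-\|v\|^2.
\]
Hence $Q(v)\le0$, contrary to the hypothesis.
\end{proof}

Now write $H=H_{R,\rho}$. The $n$ open sets $\{\mu_j<\delta\}\cup(\CC^n\smallsetminus\cV)$ cover $\CC^n$. Let $\chi_1,\dots,\chi_n$ be a subordinate partition of unity, and set $\Lambda_j=1+(k+n)\chi_j$. Then $1\le\Lambda_j\le\kappa$ and $\sum_j\Lambda_j=k+2n$. We also have
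\begin{equation}\label{pointwise}
\sum_j\Lambda_j\mu_j\le a_0+H\quad\text{on }\CC^n.
\end{equation}
Indeed, on $\cV$ the left side is at most $M+(k+n)\delta=a_0$. Off $\cV$ it is at most $\kappa\pi|z|^2\le G+b\le H$, by \eqref{b} and \eqref{height}.

Fix $N\geq\kappa+\kappa^2$. For $u=(u_1,\dots,u_n)\in E_N$, let $\lambda_j=\Lambda_j\circ u$ and let $\sigma_j\in[1,\kappa]$ be its mean. For $1\le j\le n$ and $1\le m\le N$, define
\[
f_{j,m}(u)=\max(m+1-\sigma_j,0)\int_0^1e^{-\psi_{\lambda_j}(t)}\,u_j(t)\,e^{-2\pi imt}\,dt.
\]
The function $f_{j,m}\colon E_N\to\CC$ is continuous and has weight $m$.

If $u\in X_N(H,a_0)$, then \eqref{pointwise} gives
\[
\pi\sum_j\langle(D-\lambda_j)u_j,u_j\rangle\geq F_H(u)-a_0>0.
\]
Some term of this sum is positive, so by Lemma \ref{fourier} some $f_{j,m}(u)$ is nonzero. However, $f_{j,m}(u)$ vanishes unless $m>\sigma_j-1$. The number of nonzero $f_{j,m}(u)$ is therefore at most
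\[
\sum_j(N-\sigma_j+2)=nN-k.
\]

Raising each $f_{j,m}$ to the power $N!/m$ gives a map $X_N(H,a_0)\to\CC^{nN}$ of weight $N!$, whose values have between $1$ and $nN-k$ nonzero entries. Compose it with an $(nN-k)\times nN$ matrix in which any $nN-k$ columns are independent, such as a Vandermonde matrix. The composition vanishes nowhere. Thus $\ind X_N(H,a_0)\le nN-k$ for all large $N$, and $c_k(H)\le a_0$. \qed

\subsection{Proof of Proposition \ref{lower}}

Until the last step we fix $R$ and consider only $\rho>0$. We abbreviate $H_\rho=H_{R,\rho}$ and $F_\rho=F_{H_\rho}$. Since $0\le h_\rho'\le1$, there is a constant $C$, independent of $\rho$, such that
\begin{equation}\label{grad}
|\nabla H_\rho(z)-2\pi\kappa z|\le C\quad\text{for all }z\in\CC^n.
\end{equation}
In particular, the flow $\phi^s$ of $\nabla_NF_\rho$ on $E_N$ exists for all time. It is equivariant, and $F_\rho$ increases along it at the rate $\|\nabla_NF_\rho\|^2$.

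\subsubsection{Orbits near $\bL$}

Consider the closed set
\[
\Sigma_R=\ZZ\ \cup\bigcup_{\gamma\in\ZZ^n,\ |\gamma|\le R}\bigl(\ZZ+r|\gamma|-rR\bigr).
\]

\begin{lemma}\label{orbits}
The action of an orbit of $H_\rho$ in $\cV$ is within $2R\rho$ of $\Sigma_R$. If the action is positive, then the orbit is not contractible in $\cV$.
\end{lemma}

\begin{proof}
Along the orbit, $p$ is constant and $\dot q=\partial H_\rho/\partial p$ is a constant vector $\gamma\in\ZZ^n$. This vector is a nonnegative multiple of $p$ and has length $Rh_\rho'(|p|)\le R$. The form $\alpha_0-p\,dq$ is closed on $\cU$, and it has integer periods because $\bL$ is integral. If $e$ is its period on the class $\gamma$, then the action of the orbit is
\[
e+|p||\gamma|-Rh_\rho(|p|).
\]
This is nonpositive if $\gamma=0$. It is within $R\rho$ of $e$ if $|p|\le r-\rho$, because $|sh_\rho'(s)-h_\rho(s)|\le\rho$ for $s\le r-\rho$. It is within $2R\rho$ of $e+r|\gamma|-rR$ if $r-\rho\le|p|\le r$.
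\end{proof}

\subsubsection{Almost critical points}

\begin{lemma}\label{compact}
There is an invariant set $\cK$ of loops in $\cV$, compact in the $C^0$ topology, with the following property. Suppose that $\rho_\nu\in(0,r/4)$, $N_\nu\to\infty$ and $u_\nu\in E_{N_\nu}$ satisfy
\[
F_{\rho_\nu}(u_\nu)\geq0\quad\text{and}\quad\|\nabla_{N_\nu}F_{\rho_\nu}(u_\nu)\|\to0.
\]
Then a subsequence of the $u_\nu$ converges uniformly to a loop $u\in\cK$. If all the $\rho_\nu$ equal $\rho$, then $u$ is an orbit of $H_\rho$ and $F_\rho(u_\nu)\to F_\rho(u)$ along the subsequence.
\end{lemma}

\begin{proof}
By \eqref{grad}, $2\pi\|(D-\kappa)u_\nu\|\le C+1$ for large $\nu$. As $\kappa\notin\ZZ$, this bounds the $W^{1,2}$ norm of $u_\nu$ by a constant $B$ depending only on $C$ and $\kappa$. Let $\cK$ be the set of loops in $\cV$ with $W^{1,2}$ norm at most $B$. It is compact by the Arzel\`a--Ascoli theorem.

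After passing to a subsequence, $u_\nu$ converges uniformly, and weakly in $W^{1,2}$, to a loop $u$ of norm at most $B$. Hence $\cA(u_\nu)\to\cA(u)$. The sequence $2\pi Du_\nu-\nabla H_{\rho_\nu}(u_\nu)$ is bounded in $L^2$, and its pairing with any fixed trigonometric polynomial tends to zero. So it tends weakly to zero. This proves the last assertion, and it remains to show that $u$ lies in $\cV$.

Off $\cV$ we have $\nabla H_{\rho_\nu}=\nabla G$. Hence $2\pi Du=\nabla G(u)$ on the open set of times at which $u(t)\notin\cV$. Since $G$ vanishes near $\cV$, a solution of this equation outside $\cV$ cannot reach $\cV$. So this set of times is either empty or all of $S^1$. In the second case $s=\pi|u|^2$ is constant and $Du=g'(s)u$. Then \eqref{b} and \eqref{height} give
\[
\limsup F_{\rho_\nu}(u_\nu)\le sg'(s)-g(s)-Rr/2<0,
\]
which is impossible.
\end{proof}

\begin{lemma}\label{spectral}
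For $1\le l\le k$, the number $c_l(H_\rho)$ is positive and is the action of an orbit of $H_\rho$ in $\cV$.
\end{lemma}

\begin{proof}
Fix $z_0\in\bL$. Since $H_\rho$ vanishes near $z_0$ and grows quadratically, we have $H_\rho(z_0+\zeta)\le C_1|\zeta|^4$ for some $C_1$ and all $\zeta\in\CC^n$. The Sobolev embedding $W^{1/2,2}(S^1)\subset L^4(S^1)$ gives $\int_0^1|v|^4\,dt\le C_2\cA(v)^2$ for $v\in E_N^+$, with $C_2$ independent of $N$. So for a small $\tau>0$, independent of $N$,
\[
F_\rho(z_0+v)\geq\tau-C_1C_2\tau^2>\tau/2\quad\text{whenever }v\in E_N^+\text{ and }\cA(v)=\tau.
\]
The map $v\mapsto z_0+v$ is equivariant, so Lemma \ref{index} gives $\ind X_N(H_\rho,\tau/2)\geq nN$. Thus $c=c_l(H_\rho)$ is positive. It is finite by Proposition \ref{upper}.

Suppose that no orbit in $\cV$ has action $c$. By Lemma \ref{compact}, there is an $\eta\in(0,c)$ such that $\|\nabla_NF_\rho\|\geq\eta$ on $E_N\cap\{|F_\rho-c|\le\eta\}$ for all $N\geq1/\eta$. Then $\phi^{2/\eta}$ maps $X_N(H_\rho,c-\eta)$ into $X_N(H_\rho,c+\eta)$. By Lemma \ref{index}(1), the latter set has index greater than $nN-l$ for infinitely many $N$. This contradicts the definition of $c$.
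\end{proof}

\subsubsection{A uniform gap}

The next lemma is the main step. Because the gap does not depend on $\rho$, it will survive in the limit $\rho\to0$.

\begin{lemma}\label{gap}
There is an $\epsilon>0$ such that $c_{l+1}(H_\rho)\geq c_l(H_\rho)+\epsilon$ for all $\rho\in(0,r/4)$ and $1\le l<k$.
\end{lemma}

\begin{proof}
We first find an open set of index at most one which contains the loops of $\cK$ that are noncontractible in $\cV$. Since $\cK$ is compact, the $C^0$ and $L^2$ topologies agree on it. The homotopy class $\gamma\in\ZZ^n$ of $q\circ u$ is a locally constant function of $u\in\cK$, so it takes finitely many values. Let $w>0$ be a common multiple of the nonzero entries of these values.

If $u\in\cK$ has class $\gamma=0$, set $f(u)=0$. Otherwise, let $\gamma_j$ be the first nonzero entry of $\gamma$, lift $q_j\circ u$ to a function $\tilde q\colon\RR\to\RR$, and set
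\[
f(u)=\exp\Bigl(2\pi i\,\frac{w}{\gamma_j}\int_0^1\tilde q(t)\,dt\Bigr).
\]
This does not depend on the lift. Replacing $u$ by $\theta\cdot u$ adds $\gamma_j\theta$ to the integral, so $f\colon\cK\to\CC$ has weight $w$. Extend $f$ continuously to $L^2$ by Tietze's theorem, and replace the extension by $\int_0^1e^{-2\pi iw\theta}f(\theta\cdot u)\,d\theta$ so that it also has weight $w$. The open set
\[
\cN=\{u\in L^2\mid|f(u)|>\tfrac12\}
\]
then has index at most one. Since $|f|\in\{0,1\}$ on the compact set $\cK$, there is a $d>0$ such that $|f|\neq\frac12$ at all points within $L^2$ distance $2d$ of $\cK$.

By Lemma \ref{compact}, there is an $\eta>0$ such that, for \emph{all} $\rho$, all $N\geq1/\eta$ and all $u\in E_N$,
\begin{equation}\label{near}
F_\rho(u)\geq0\ \text{ and }\ \|\nabla_NF_\rho(u)\|\le\eta\quad\Longrightarrow\quad\operatorname{dist}(u,\cK)\le d.
\end{equation}
We will show that $\epsilon=\eta d$ has the required property.

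Fix $\rho$ and a level $a$ with $0<a<c_l(H_\rho)$. By Lemma \ref{orbits}, the orbits in $\cK$ of action at least $a$ lie in $\cN$. So Lemma \ref{compact} gives an $\eta'\in(0,\eta)$, depending on $\rho$ and $a$, such that, for all $N\geq1/\eta'$ and $u\in E_N$,
\begin{equation}\label{inN}
F_\rho(u)\geq a\ \text{ and }\ \|\nabla_NF_\rho(u)\|\le\eta'\quad\Longrightarrow\quad u\in\cN.
\end{equation}
Set $T=\epsilon/(\eta')^2$. We claim that, for $N\geq1/\eta'$,
\begin{equation}\label{cover}
X_N(H_\rho,a)\subset(\cN\cap E_N)\cup\phi^{-T}\bigl(X_N(H_\rho,a+\epsilon)\bigr).
\end{equation}

To see this, suppose that $F_\rho(u)>a$ and $F_\rho(\phi^Tu)\le a+\epsilon$. The path $s\mapsto\phi^su$, $0\le s\le T$, satisfies
\[
\int_0^T\|\nabla_NF_\rho(\phi^su)\|^2\,ds<\epsilon.
\]
At some point of the path the gradient therefore has norm less than $\eta'$, and this point lies in $\cN$ by \eqref{inN}. The part of the path on which the gradient has norm greater than $\eta$ has total length at most $\epsilon/\eta=d$. So every point of the path is within distance $d$ of one to which \eqref{near} applies, and hence within distance $2d$ of $\cK$. It follows that $|f|\neq\frac12$ along the path. Since the path meets $\cN$, it is contained in $\cN$. In particular $u\in\cN$, which proves \eqref{cover}.

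By \eqref{cover} and Lemma \ref{index}, for infinitely many $N$ we have
\[
\ind X_N(H_\rho,a+\epsilon)\geq\ind X_N(H_\rho,a)-1>nN-(l+1).
\]
Hence $c_{l+1}(H_\rho)\geq a+\epsilon$. Now let $a$ increase to $c_l(H_\rho)$.
\end{proof}

\subsubsection{Completion of the proof of Proposition \ref{lower}}

Write $c_l(R)=c_l(H_{R,0})$. By \eqref{mono}, this is the limit of $c_l(H_{R,\rho})$ as $\rho\to0$. Proposition \ref{upper} and Lemmas \ref{orbits}, \ref{spectral} and \ref{gap} therefore show that, for every $R>2b/r$,
\begin{equation}\label{chain}
0\le c_1(R)<c_2(R)<\dots<c_k(R)\le a_0,
\end{equation}
and that all $k$ of these numbers belong to $\Sigma_R$.

Finally we let $R$ vary. By \eqref{mono}, each function $c_l(R)$ is continuous and nonincreasing. Let $I_l\subset(2b/r,\infty)$ be the open set on which it is not an integer. On $I_l$, the continuous function $c_l(R)+rR$ takes values in the countable set $\bigcup_{\gamma\in\ZZ^n}(\ZZ+r|\gamma|)$, so it is locally constant. Thus $c_l(R)$ has slope $-r$ on $I_l$. As it is nonincreasing and stays in $[0,a_0]$, the measure of $I_l$ is at most $a_0/r$.

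Hence some $R>2b/r$ lies outside $I_1\cup\dots\cup I_k$. For this $R$, the numbers $c_1(R),\dots,c_k(R)$ in \eqref{chain} are distinct nonnegative integers, and so $c_k(R)\geq k-1$. This proves Proposition \ref{lower}, and with it Theorems \ref{two} and \ref{one}. \qed

\begin{remark}
The inequality $\min_j\mu_j<\delta$ is used only to obtain \eqref{pointwise}, and the integrality of $\bL$ enters only through Lemma \ref{orbits}. The Maslov class plays no role, which is why there is no need to show first that the torus is monotone.
\end{remark}

\begin{thebibliography}{99}

\bibitem{am} M. Abreu and L. Macarini, Remarks on Lagrangian intersections in toric manifolds, {\em Trans. Amer. Math. Soc.}, 365 (2013), 3851--3875.

\bibitem{be} V. Benci, A geometrical index for the group $S^1$ and some applications to the study of periodic solutions of ordinary differential equations, {\em Comm. Pure Appl. Math.}, 34 (1981), 393--432.

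\bibitem{bo} K. Boustany, Packing integral tori in del Pezzo surfaces, arXiv:2308.09334.

\bibitem{cm} K. Cieliebak and K. Mohnke, Punctured holomorphic curves and Lagrangian embeddings, {\em Invent. Math.}, 212 (2018), 213--295.

\bibitem{cisc} K. Cieliebak and M. Schwingenheuer, Hamiltonian unknottedness of certain monotone Lagrangian tori in $S^2\times S^2$, {\em Pacific J. Math.}, 299 (2019), 427--468.

\bibitem{rgi} G. Dimitroglou Rizell, E. Goodman and A. Ivrii, Lagrangian isotopy of tori in $S^2\times S^2$ and $\CC P^2$, {\em Geom. Funct. Anal.}, 26 (2016), 1297--1358.

\bibitem{eh} I. Ekeland and H. Hofer, Symplectic topology and Hamiltonian dynamics II, {\em Math. Z.}, 203 (1990), 553--567.

\bibitem{fa} S. Faisal, Packing integral Lagrangian tori, arXiv:2612.00357.

\bibitem{fl} S. Faisal and Y. Li, Lagrangian capacity and chain level string topology, arXiv:2606.20051.

\bibitem{gg} V. Ginzburg and B. G\"urel, Lusternik--Schnirelmann theory and closed Reeb orbits, {\em Math. Z.}, 295 (2020), 515--582.

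\bibitem{gh} J. Gutt and M. Hutchings, Symplectic capacities from positive $S^1$-equivariant symplectic homology, {\em Algebr. Geom. Topol.}, 18 (2018), 3537--3600.

\bibitem{hk} R. Hind and E. Kerman, Packing Lagrangian tori, arXiv:2109.01772.

\bibitem{ho} R. Hind and E. Opshtein, Squeezing Lagrangian tori in dimension $4$, {\em Comment. Math. Helv.}, 95 (2020), 535--567.

\bibitem{hz} H. Hofer and E. Zehnder, Periodic solutions on hypersurfaces and a result by C. Viterbo, {\em Invent. Math.}, 90 (1987), 1--9.

\bibitem{pe} M. Pereira, On the Lagrangian capacity of convex or concave toric domains, arXiv:2207.11022.

\bibitem{ra} P. Rabinowitz, Periodic solutions of Hamiltonian systems, {\em Comm. Pure Appl. Math.}, 31 (1978), 157--184.

\bibitem{vi} C. Viterbo, A new obstruction to embedding Lagrangian tori, {\em Invent. Math.}, 100 (1990), 301--320.

\end{thebibliography}

\end{document}
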